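# A classification of the covariant parameterizations of matrices in terms of vectors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify, for every $S\ge2$ and with no nondegeneracy assumption, the linear parameterizations of matrices in terms of $S$-vectors that give covariant formulas for products of three matrices. Up to a nilpotent ideal, they are all reductions of one known block parameterization, supplemented for $S=4$ by a quaternionic one. We also list all the irreducible parameterizations in terms of vectors and scalars that give a covariant formula for the product $U_1U_2U_1$.

Mathematics Subject Classification: 15A24, 15A72, 17C50.

## 1. Introduction

Rotation-invariant many-body problems can be obtained by writing the unknown of a tractable matrix equation in terms of vectors [1–3]. The standard example is the integrable equation [4]

$$\ddot U=-(AU+UA+U^3).\tag{1}$$

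The method requires parameterizations under which the matrix products that occur become covariant expressions. Bruschi and Calogero [5] describe two families that have this property for all products of three matrices: P1, taken from [2], and P2, which they apply to (1) in [6]. Several three-dimensional parameterizations appear in [1,3,7]. These papers construct examples and do not determine whether others exist.

Here we settle that question in two forms.

* **Theorem 1** covers all parameterizations in terms of vectors that have the property established in [5]. Up to an explicitly controlled nilpotent ideal, each is a reduction of P1. The only exception is $S=4$, where one further family is needed.
* **Theorem 2** admits scalars as well, and asks only that $U_1U_2U_1$ be covariant, which is enough for (1) and for matrix inversion. It lists all the irreducible parameterizations of this wider class. There are two families for $S\ge5$, three for $S=4$, five for $S=3$, and an explicit list for $S=2$.

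The link between vector equations, matrix equations and Jordan triple systems is due to Svinolupov and Sokolov [8]; see also [9]. Isotropic integrable evolution equations with a few unknowns were classified in [10]. Our method of expanding a product in invariant tensors is borrowed from the theory of root-graded Lie algebras and of nonabelian gradings [11,12]. Theorem 2 relies on Loos's classification of Jordan pairs [13], and the families in it are classical as abstract algebraic systems. What we add is the determination of all the ways in which they can be written in terms of vectors and scalars. We know of no earlier version of either theorem.

*Notation.* All spaces are complex and finite-dimensional, and $V=\mathbb C^S$. A dot denotes the bilinear scalar product. Rotations are the elements of $SO(S)$. Vectors carry arrows in the parameterization formulas, and the arrows are dropped in the proofs.

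## 2. Parameterizations

A *parameterization* is an injective linear map $t\mapsto U(t)$ from a space $T$ of vectors and scalars into square matrices. We write $U\doteq t$. We call it

* *triple-closed* if $U_1U_2U_3$ is parameterized by a covariant function of $t_1,t_2,t_3$;
* *Jordan-closed* if the same holds for $U_1U_2U_1$ or, equivalently, for $U_1U_2U_3+U_3U_2U_1$.

The first property implies the second. We do not assume that rotations act on the matrices by conjugation.

A *homomorphism* is a linear map of parameter spaces that commutes with rotations and preserves the product under discussion. An *equivalence* is a bijective homomorphism, that is, a covariant linear change of variables. A *reduction* is a rotation-invariant subspace closed under the product.

**Remark 1.** In a Jordan-closed parameterization the inverse is automatically covariant. Indeed, $U^{-1}$ is an odd polynomial in $U$, and it is the only solution $W$ of $UWU=U$. Conversely, a parameterization that contains invertible matrices and has a covariant inversion formula is Jordan-closed, because the derivative of inversion at $U^{-1}$ along $W$ is $-UWU$.

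We continue the numbering of [5]. All the parameterizations below have the block structure

$$U=\begin{pmatrix}0&X\\ \tilde X&0\end{pmatrix},\qquad 
U_1U_2U_3=\begin{pmatrix}0&X_1\tilde X_2X_3\\ \tilde X_1X_2\tilde X_3&0\end{pmatrix}.\tag{2}$$

The blocks have one of four *shapes*:

* *rectangular*: $X$ and $\tilde X$ are arbitrary matrices of transposed sizes;
* *symmetric* or *antisymmetric*: both blocks are square and have that symmetry;
* *Clifford*: $X=\Gamma(x)$ and $\tilde X=\Gamma(\tilde x)$, with $x,\tilde x\in\mathbb C^d$ and $d\ge3$. Here $\Gamma$ is linear, $\Gamma(x)^2=(x,x)I$, and $(\ ,\ )$ is the standard bilinear form.

The rectangular shape is closed under triple products. The other three are closed under $U_1U_2U_1$.

### 2.1 Parameterization 3 (P3), for any $S$

The shape is rectangular. For $j=1,\dots,p$, the $j$-th row of $X$ is
$$(\vec r^{\,j1},\dots,\vec r^{\,jq},\rho^{j1},\dots,\rho^{jm}),$$
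and the $j$-th column of $\tilde X$ is formed in the same way from vectors $\vec{\tilde r}^{\,kj}$ and scalars $\tilde\rho^{\,lj}$. The vectors of $U_1U_2U_3$ are

$$\vec R^{\,jk}=\sum_\mu G_{12}^{j\mu}\,\vec r_3^{\,\mu k},\qquad 
\vec{\tilde R}^{\,kj}=\sum_\mu \vec{\tilde r}_1^{\,k\mu}\,G_{23}^{\mu j},\qquad
G_{ab}^{j\mu}=\sum_k\vec r_a^{\,jk}\cdot\vec{\tilde r}_b^{\,k\mu}+\sum_l\rho_a^{jl}\tilde\rho_b^{\,l\mu}.\tag{3}$$

Its scalars are given by the first two formulas with $\rho$ in place of $\vec r$.

**Remark 2.** This family only puts known ones in a common form. P1 is the case $m=0$, $p=NL$, $q=N$. P2 is the case $m=0$, $p=NL$, $q=1$, with the tilded and untilded vectors exchanged, so its restriction $S=N$ is unnecessary. Every P3 with $m=0$ is obtained from P1 with $L=1$ by setting some vectors to zero.

### 2.2 Parameterization 4 (P4), for $S=4$ and $S=3$

Let $\sigma_k$ be the Pauli matrices, with $\sigma_1\sigma_2=i\sigma_3$. For a 4-vector $\vec x=(x_0,\dots,x_3)$ put
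$$\hat x=x_0I-i\sum_k x_k\sigma_k,\qquad \check x=x_0I+i\sum_k x_k\sigma_k .$$
Rotations act by $\hat x\mapsto g\hat xh^{-1}$ and $\check x\mapsto h\check xg^{-1}$, with $g,h\in SU(2)$.

Define the triple vector product by $(\vec x\wedge\vec y\wedge\vec z)\cdot\vec u=\det(\vec x,\vec y,\vec z,\vec u)$, and set

$$[\vec x,\vec y,\vec z]_\pm=(\vec x\cdot\vec y)\vec z-(\vec x\cdot\vec z)\vec y+(\vec y\cdot\vec z)\vec x\pm\vec x\wedge\vec y\wedge\vec z.\tag{4}$$

We use the classical quaternion identities (compare [14])

$$\hat x\check y\hat z=\hat w_-,\qquad \check x\hat y\check z=\check w_+,\qquad \vec w_\pm=[\vec x,\vec y,\vec z]_\pm.\tag{5}$$

In the first, the part symmetric in $\vec x,\vec z$ follows from $\hat x\check y+\hat y\check x=2(\vec x\cdot\vec y)I$. The remaining part is covariant and totally antisymmetric, and its coefficient is fixed by evaluation on the first three basis vectors. The second identity is the quaternion conjugate of the first.

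The shape of P4 is rectangular. The matrix $X$ consists of $p\times q$ blocks $\hat r^{jk}$, and $\tilde X$ of $q\times p$ blocks $\check{\tilde r}^{\,kj}$. By (5), $U_1U_2U_3$ has the vectors

$$\vec R^{\,jk}=\sum_{\mu,\nu}[\vec r_1^{\,j\nu},\vec{\tilde r}_2^{\,\nu\mu},\vec r_3^{\,\mu k}]_-,\qquad
\vec{\tilde R}^{\,kj}=\sum_{\mu,\nu}[\vec{\tilde r}_1^{\,k\mu},\vec r_2^{\,\mu\nu},\vec{\tilde r}_3^{\,\nu j}]_+.\tag{6}$$

If $A=\operatorname{diag}(\alpha\otimes I_2,\beta\otimes I_2)$, with arbitrary scalar matrices $\alpha,\beta$, then $AU$ and $UA$ are covariant too.

For $S=3$ we take $g=h$ and read each 4-vector as a pair $(\rho,\vec r)$. This gives the familiar Pauli blocks [1,3,5].

### 2.3 Parameterization 5 (P5), for $S=3$

In the three-dimensional P4, take $p=q$, fix $\eta=\pm1$, and impose

$$\rho^{kj}=\eta\,\rho^{jk},\qquad \vec r^{\,kj}=-\eta\,\vec r^{\,jk},\tag{7}$$

and the same conditions on the tilded variables.

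Let $\epsilon=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ and $\mathcal E=I_p\otimes\epsilon$. Since $\check x=\epsilon^T\hat x^T\epsilon$, condition (7) says that $X\mathcal E$ and $\mathcal E^{-1}\tilde X$ are antisymmetric for $\eta=1$ and symmetric for $\eta=-1$. Passing to these two blocks is a conjugation of $U$, and we regard P5 as having their shape. Thus P5 is Jordan-closed, and its product is obtained from (6).

### 2.4 Parameterization 6 (P6), for $S=3$

The shape is antisymmetric, with

$$X=\begin{pmatrix}u^\times&r\\-r^T&\rho\end{pmatrix},\tag{8}$$

and likewise for $\tilde X$. Here $u^\times$ is the matrix of $\vec v\mapsto\vec u\wedge\vec v$, the columns of $r$ are vectors $\vec r_1,\dots,\vec r_m$, and $\rho$ is an antisymmetric matrix of scalars. Block multiplication gives $X\tilde XX\doteq(\vec u\,',\vec r_j\!',\rho')$, with

$$\begin{aligned}
\vec u\,'&=-(\vec u\cdot\vec{\tilde u})\,\vec u-\sum_j\vec r_j\wedge(\vec u\wedge\vec{\tilde r}_j)+\frac12\sum_{j,k}\tilde\rho_{jk}\,\vec r_j\wedge\vec r_k,\\
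\vec r_j\!'&=\vec u\wedge(\vec{\tilde u}\wedge\vec r_j)+\sum_k\Big\{\rho_{kj}\,\vec u\wedge\vec{\tilde r}_k+\big((\tilde\rho\rho)_{kj}-\vec{\tilde r}_k\cdot\vec r_j\big)\vec r_k\Big\},\\
\rho'_{jk}&=\vec{\tilde u}\cdot(\vec r_j\wedge\vec r_k)+(\rho\tilde\rho\rho)_{jk}-\sum_l\big\{\rho_{jl}\,\vec{\tilde r}_l\cdot\vec r_k+\rho_{lk}\,\vec{\tilde r}_l\cdot\vec r_j\big\}.
\end{aligned}\tag{9}$$

The formula for $\tilde XX\tilde X$ follows by exchanging tilded and untilded variables. Antisymmetric $4\times4$ matrices in terms of two 3-vectors, the case $m=1$, occur in [1].

### 2.5 Parameterization 7 (P7), for any $S$

The shape is Clifford. Each of $x$ and $\tilde x$ is a list of $n$ vectors and $m$ scalars, so $d=nS+m$. The product is the well-known one [8]:

$$X\tilde XX=\Gamma\big(2(x,\tilde x)\,x-(x,x)\,\tilde x\big).\tag{10}$$

### 2.6 Parameterization 8 (P8), for $S=2$

A variable has *weight* $w$ if the rotation through $\phi$ multiplies it by $e^{iw\phi}$. Scalars have weight $0$, and a 2-vector amounts to a pair of variables of weights $1$ and $-1$. We assign weights as follows.

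* *Rectangular shape.* $X_{jk}$ has weight $a_j-b_k$. Either all $b_k=0$ and all $a_j\in\{0,\pm1\}$, or all $a_j,b_k\in\{\pm\frac12\}$.
* *Symmetric or antisymmetric shape.* $X_{jk}$ has weight $a_j+a_k$, with all $a_j\in\{\pm\frac12\}$. In the antisymmetric shape the sequence $(a_j)$ may also be
$$\pm(1,0,\dots,0),\qquad(1,0,\dots,0,-1),\qquad\pm(\tfrac32,-\tfrac12,\dots,-\tfrac12).$$
* *Clifford shape.* Rotations act by $x\mapsto e^{i\phi(\kappa+c)}x$ and $\tilde x\mapsto e^{i\phi(\kappa-c)}\tilde x$, where $\kappa$ is antisymmetric and diagonalizable. Either $c=0$ and $\kappa$ has eigenvalues in $\{0,\pm1\}$, or $c=\pm1$ and $\kappa=0$, or $c=\pm\frac12$ and $\kappa^2=\frac14I$.

In the matrix shapes, $\tilde X_{kj}$ has the weight opposite to that of $X_{jk}$. In every case the product respects weights, only the weights $0,\pm1$ occur, and $1$ and $-1$ occur equally often. Each assignment is therefore a Jordan-closed parameterization in terms of 2-vectors and scalars.

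### 2.7 Folded parameterizations

A *folding* is a reduction $\tilde X=\theta X$, where $\theta$ commutes with rotations and has one of the following forms. The matrices $B,B'$ are invertible.

* *Rectangular shape:* $\theta X=BX^TB'$, with $B,B'$ both symmetric or both antisymmetric; or, for square $X$, $\theta X=BXB$.
* *Symmetric or antisymmetric shape:* $\theta X=B^TXB$, with $B^T=\pm B$.
* *Clifford shape:* $\tilde x=Bx$, with $B^T=B$ and $B^2$ a multiple of $I$.

The last step of the proof of Theorem 2 verifies that these reductions are Jordan-closed.

## 3. Completeness

### 3.1 Triple-closed parameterizations

**Theorem 1.** *Let $S\ge2$, and let $T$ be a triple-closed parameterization in terms of $S$-vectors only. There is a homomorphism from $T$ into P1 with $L=1$ (for $S=4$, into the direct sum of this and P4) whose kernel $Z$ has the following property.*

* *If $S\ge3$, every triple product with a factor in $Z$ vanishes.*
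* *If $S=2$, every triple product with two factors in $Z$ vanishes.*

Thus $T/Z$ is equivalent to a reduction of the stated parameterization. For $S\ge3$ the variables in $Z$ do not enter the cubic forces at all, and for $S=2$ they enter at most linearly.

We need a version of the standard imbedding of associative pairs [13].

**Lemma 1.** *Let $M^+,M^-$ have trilinear products $M^\pm\times M^\mp\times M^\pm\to M^\pm$ satisfying $(abc)de=a(bcd)e=ab(cde)$. Then there are injective linear maps $\xi^+$ and $\xi^-$, from $M^+$ and $M^-$ into $p\times q$ and $q\times p$ matrices respectively, that turn these products into matrix products.*

*Proof.* Let $F\subset\operatorname{End}M^+$ be spanned by the identity and the maps $f_{b,c}:a\mapsto abc$. Define
$$\xi^+(a):F\to M^+,\quad f\mapsto f(a),\qquad\qquad \xi^-(b):M^+\to F,\quad c\mapsto f_{b,c}.$$
Associativity gives
$$\xi^+(a)\xi^-(b)\xi^+(c)f=ab\,f(c)=f(abc),\qquad 
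\xi^-(b)\xi^+(a)\xi^-(b')c=f_{b,\,ab'c}=f_{bab',\,c}.$$
So both products are preserved. Evaluation at the identity shows that $\xi^+$ is injective. Taking the direct sum with the construction in which $+$ and $-$ are exchanged makes both maps injective. ∎

*Proof of Theorem 1 for $S\ge3$.* Write $T=V\otimes M$. By covariance,

$$(x\otimes a)(y\otimes b)(z\otimes c)=\sum_\omega\omega(x,y,z)\otimes m_\omega(a,b,c),\tag{11}$$

where $\omega$ runs over a basis of the covariant trilinear maps $V^3\to V$, and the $m_\omega$ are trilinear products on $M$.

**Step 1: $S\ne4$.** By the first fundamental theorem for $SO(S)$ [15], a basis is
$$\mathsf L=(x\cdot y)z,\qquad \mathsf R=x(y\cdot z),\qquad \mathsf C=(x\cdot z)y .$$
Put $\bar{\mathsf L}=\mathsf R$ and $\bar{\mathsf R}=\mathsf L$.

Let $ij\,kl$ denote $(x_i\cdot x_j)(x_k\cdot x_l)$ times the remaining one of five vectors $x_1,\dots,x_5$. These 15 monomials are linearly independent. To isolate one, contract it with a sixth vector and put $e_1,e_2,e_3$ on its three pairs.

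The three bracketings of a fivefold product give the following monomials. Rows indicate the outer map. Columns indicate the inner map, inserted in the first, middle or last argument.

$$\begin{array}{c|ccc|ccc|ccc}
&&\text{first}&&&\text{middle}&&&\text{last}&\\
&\mathsf L&\mathsf R&\mathsf C&\mathsf L&\mathsf R&\mathsf C&\mathsf L&\mathsf R&\mathsf C\\ \hline
\mathsf L&12\,34&14\,23&13\,24&14\,23&12\,34&13\,24&12\,34&12\,45&12\,35\\
\mathsf R&12\,45&23\,45&13\,45&23\,45&25\,34&24\,35&25\,34&23\,45&24\,35\\
\mathsf C&12\,35&15\,23&13\,25&15\,23&15\,34&15\,24&15\,34&13\,45&14\,35
\end{array}$$

The nine entries of each block are distinct, and only $12\,34$ and $23\,45$ occur in all three blocks. A monomial missing from one bracketing must have zero coefficient in the other two. Associativity is therefore equivalent to

$$\begin{gathered}
m_\omega(m_\omega(a,b,c),d,e)=m_\omega(a,m_{\bar\omega}(b,c,d),e)=m_\omega(a,b,m_\omega(c,d,e))\qquad(\omega\ne\mathsf C),\\
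\text{and every other composite of two of the products } m_\omega\text{ vanishes.}
\end{gathered}\tag{12}$$

**Step 2: $S=4$.** Identify $V$ with $\mathbb C^2\otimes\mathbb C^2$ through $x\mapsto\hat x$. On $\mathbb C^2$ the $SU(2)$-covariant trilinear maps have the basis
$$\mathsf L=(u^T\epsilon v)\,w,\qquad \mathsf R=u\,(v^T\epsilon w).$$
So on $V$ a basis consists of the tensor products $\mathsf{LL},\mathsf{RR},\mathsf{RL},\mathsf{LR}$. Let the bar exchange $\mathsf L$ and $\mathsf R$ in both factors.

In each factor, the composites are given by the rows and columns $\mathsf L,\mathsf R$ of the table. The five monomials that occur are the noncrossing pairings of six points, and these are linearly independent [16]. Their 25 tensor products are then independent too.

Each bracketing gives 16 distinct tensor products. One of them occurs in all three bracketings exactly when both its factors do. Associativity is thus again equivalent to (12), now for four maps $\omega$ and with no $\mathsf C$.

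Evaluating on rank-one matrices, with $\check y=\epsilon^T\hat y^T\epsilon$ and (5), we find
$$\mathsf{LL}=2(x\cdot y)z,\quad \mathsf{RR}=2x(y\cdot z),\quad \mathsf{RL}=-[x,y,z]_-,\quad \mathsf{LR}=-[x,y,z]_+ .$$
The numerical factors of $\omega$ and $\bar\omega$ agree. We may therefore drop them from the basis without changing (12).

**Step 3: the homomorphism.** For $\omega\neq\mathsf C$ let
$$\pi_\omega:M\to M_\omega=M\Big/\sum_{\omega'\ne\omega}\operatorname{im}m_{\omega'}$$
be the projection, where $\operatorname{im}$ denotes the span of the values. By (12), $m_\omega$ vanishes if its first or last argument lies in $\ker\pi_\omega$, or if its middle argument lies in $\ker\pi_{\bar\omega}$. Hence $m_\omega$ and $m_{\bar\omega}$ induce products on $(M_\omega,M_{\bar\omega})$, and these satisfy the hypothesis of Lemma 1. Let $\xi_\omega$ denote $\pi_\omega$ followed by the resulting matrix representation.

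For $\omega=(x\cdot y)z$, send $x\otimes a$ to the matrix (2) with
$$X=\xi_\omega(a)\otimes x^T,\qquad \tilde X=\xi_{\bar\omega}(a)\otimes x .$$
This matrix belongs to P3 with $m=0$, hence to P1 with $L=1$. For three such matrices,
$$X_1\tilde X_2X_3=\xi_\omega\big(m_\omega(a,b,c)\big)\otimes\big((x\cdot y)z\big)^T .$$
This is the upper block of the image of (11), because $\xi_\omega$ kills the values of all the other products. The lower block is checked in the same way.

For $S=4$, add a second component with $\omega=[x,y,z]_-$ and
$$X=\xi_\omega(a)\otimes\hat x,\qquad \tilde X=\xi_{\bar\omega}(a)\otimes\check x .$$
By (5), this is a homomorphism into P4.

The kernel of the whole map is $Z=V\otimes K$, where $K=\bigcap_{\omega\ne\mathsf C}\ker\pi_\omega$. We have seen that $m_\omega$ vanishes when an argument lies in $K$, for $\omega\ne\mathsf C$. The same holds for $m_{\mathsf C}$, because $K$ is contained in the span of the values of the products and every composite involving $m_{\mathsf C}$ vanishes. ∎

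*Proof of Theorem 1 for $S=2$.* Now $T=T_1\oplus T_{-1}$, decomposed by weight. Consider a word $t_1\cdots t_n$ of odd length, with $t_i\in T_{s_i}$. Put $h_0=0$ and $h_k=s_1+\dots+s_k$.

Say that the word has an *even defect* if $h_0,h_2,\dots$ are not all equal, and an *odd defect* if $h_1,h_3,\dots$ are not all equal. A word with both defects vanishes. Indeed, each of the two sequences then spans an interval of length at least 2. So $|h_j-h_i|\ge2$ for some $i,j$ of opposite parity, and this odd number is at least 3. The corresponding subword has odd length and a weight that does not occur in $T$.

Let $I^+$ and $I^-$ be the spans of the words with an even and an odd defect, respectively. A defect keeps its parity when the word is used as the first or last factor of a triple product. It changes parity when the word is the middle factor. Thus
$$I^\pm TT+TI^\mp T+TTI^\pm\subset I^\pm ,$$
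and Lemma 1 applies to $(T/I^+,T/I^-)$. Let $\xi^\pm$ be the resulting maps, regarded as defined on $T$.

Choose $e_{\pm1}\in V$ of weights $\pm1$ with $e_s\cdot e_{s'}=\delta_{s+s',0}$. Send $t\in T_s$ to the matrix (2) with
$$X=\xi^+(t)\otimes e_s^T,\qquad \tilde X=\xi^-(t)\otimes e_s .$$
This map is covariant. It preserves products, because $t_1t_2t_3\in I^+$ unless $s_1+s_2=0$, and $t_1t_2t_3\in I^-$ unless $s_2+s_3=0$.

Its kernel is $Z=I^+\cap I^-$. If two factors of a product lie in $Z$, expand one so that it contributes an even defect and the other so that it contributes an odd defect. Every resulting word vanishes. ∎

**Remark 3.** For $S\ge3$, conditions (12) are also sufficient. They make (11) associative, and Lemma 1 with $M^+=M^-=T$ then realizes (11) by matrices of the form (2). So (11) and (12) describe all the triple-closed parameterizations in terms of vectors, including the kernel.

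**Remark 4.** The kernel cannot be omitted. For $S=3$ or $S\ge5$, let $M$ have basis $a,b$, with $m_{\mathsf C}(a,a,a)=b$ as the only nonzero product. This satisfies (12), whereas $m_{\mathsf C}=0$ in every reduction of P1.

Nor can P4 be omitted. A homomorphism from the four-dimensional P4 into P1 with the stated kernel property would be injective. It would act only on the factor $M$, and so would commute with reflections. But (3) is covariant under reflections and (6) is not.

### 3.2 Jordan-closed parameterizations

Write $\{t_1t_2t_3\}$ for the parameters of $U_1U_2U_3+U_3U_2U_1$. An *ideal* is a subspace $I$ with $\{ITT\}+\{TIT\}\subset I$. We call $T$ *irreducible* if its product is nonzero and its only rotation-invariant ideals are $0$ and $T$. This is the covariant form of the usual exclusion of triangular systems [9].

**Theorem 2.** *Up to equivalence, the irreducible Jordan-closed parameterizations in terms of $S$-vectors and scalars, with at least one vector, are the following and their foldings.*

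| Dimension | Parameterizations |
|---|---|
| $S\ge5$ | P3, P7 |
| $S=4$ | P3, P4, P7 |
| $S=3$ | P3, P4, P5, P6, P7 |
| $S=2$ | P8 |

The families overlap for some small matrix sizes. The proof uses the following published facts about finite-dimensional complex Jordan pairs.

* **(F1)** The radical is a nilpotent ideal, preserved by automorphisms and by passage to the opposite pair. A pair with zero radical is the direct sum of its simple ideals [13].
* **(F2)** The simple pairs are the rectangular ones, the symmetric ones of size at least 2, the antisymmetric ones of size at least 5, the Clifford ones with $d\ge5$, and two exceptional pairs of dimensions 16 and 27 [13, §17]. The nonzero shapes of smaller size in Section 2 are isomorphic to pairs in this list.
* **(F3)** The exceptional pairs cannot be realized by matrices with the product $U_1U_2U_1$ [17].
* **(F4)** An automorphism of a nonexceptional pair in (F2) is determined by its action on $X$. In the rectangular shape this is $X\mapsto gXh^{-1}$ or, for square $X$, also $X\mapsto gX^Th^{-1}$. In the symmetric and antisymmetric shapes it is $X\mapsto gXg^T$. In the Clifford shape it is a similitude of $(\ ,\ )$ [18,19].

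Call a module of $\mathfrak{so}(S)$ *admissible* if it is a sum of copies of $V$ and of the trivial module. Let $\Delta$ be the spinor module for $S=3$, and $\Delta_\pm$ the half-spinor modules for $S=4$.

**Lemma 2.** *Let $S\ge3$, and let $E,F$ be nontrivial irreducible modules.*

1. *If $E\otimes F$ is admissible, then either $S=3$ and $E=F=\Delta$, or $S=4$ and $\{E,F\}=\{\Delta_+,\Delta_-\}$.*
2. *If $\operatorname{Sym}^2E$ is admissible, then $S=3$ and $E=\Delta$.*
3. *If $\Lambda^2E$ is admissible, then $\dim E\le4$. If moreover $E=V$, then $S=3$.*

*Proof.* The highest weight of $V$ has Dynkin labels $(2)$ for $S=3$ and $(1,1)$ for $S=4$. It is fundamental for $S\ge5$. If $\lambda,\mu$ are the highest weights of $E,F$, then $\lambda+\mu$ is a highest weight of $E\otimes F$, and $2\lambda$ is one of $\operatorname{Sym}^2E$. This proves the first two statements.

For the third, take a simple root $\alpha$ at which $\lambda$ has a positive label. If $v$ is a highest vector and $f_\alpha$ is the lowering operator, then $v\wedge f_\alpha v$ is a highest vector of weight $2\lambda-\alpha$. This weight must be zero or the highest weight of $V$.

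* For $S=3$ this gives $\dim E\le3$.
* For $S=4$ both labels of $2\lambda-\alpha$ are even. Hence $2\lambda=\alpha$ and $\dim E=2$.
* For $S\ge5$, every node adjacent to $\alpha$ has a positive label in $2\lambda-\alpha$. So the node of $V$ is the only neighbor of $\alpha$, and $\lambda$ is the fundamental weight of $\alpha$. This happens only for the four-dimensional spinor modules with $S=5,6$.

None of these modules is $V$ unless $S=3$. ∎

*Proof of Theorem 2.*

**Step 1: reduction to a simple pair.** Rotations act by automorphisms on the Jordan pair $\mathcal P=(T,T)$. The ideals of $\mathcal P$ that are stable under the exchange of its two components correspond to the ideals of $T$. By (F1) and irreducibility, the radical is $0$ or $\mathcal P$. The latter is impossible, since $\{TTT\}$ is a nonzero invariant ideal and hence equals $T$.

So $\mathcal P$ is a sum of simple ideals. The connected group $SO(S)$ preserves each of them, and by irreducibility the exchange permutes them transitively. There are two cases:

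* **(a)** $\mathcal P=(\mathcal X,\tilde{\mathcal X})\oplus(\tilde{\mathcal X},\mathcal X)$ with $(\mathcal X,\tilde{\mathcal X})$ simple. Then $T=\mathcal X\oplus\tilde{\mathcal X}$, with the Jordan product of the block matrices (2).
* **(b)** $\mathcal P$ is isomorphic to a simple pair $(\mathcal X,\tilde{\mathcal X})$.

In both cases rotations act on $(\mathcal X,\tilde{\mathcal X})$ by automorphisms, and $\mathcal X$ consists of vector and scalar components. By (F2) and (F3), the pair has one of our four shapes.

**Step 2: the action of rotations for $S\ge3$.** The algebra $\mathfrak{so}(S)$ is semisimple. By (F4), it therefore acts through modules $W,W'$, with $\mathcal X=W\otimes W'^*$, $\operatorname{Sym}^2W$ or $\Lambda^2W$ in the matrix shapes. In the Clifford shape it acts through $\mathfrak{so}(d)$.

*Rectangular shape.* If one of $W,W'$ is trivial, the other is admissible, and we obtain P3. Otherwise Lemma 2(1) applies to every pair of nontrivial components. There can be no trivial component, because spinor modules are not admissible. So $W$ and $W'$ are both multiples of $\Delta$, or one is a multiple of $\Delta_+$ and the other of $\Delta_-$. This is P4. In both cases it may be necessary to exchange $X$ and $\tilde X$.

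*Symmetric shape.* By Lemma 2(2), $S=3$ and every nontrivial component of $W$ is $\Delta$. A trivial component would put $\Delta$ in $\operatorname{Sym}^2W$. So $W$ is a multiple of $\Delta$, and we obtain P5 with $\eta=-1$.

*Antisymmetric shape.* Here $\dim W\ge5$, so $W$ is reducible by Lemma 2(3). The square $\Lambda^2W$ contains the exterior square of each component and the tensor product of any two.

* If $W$ has exactly one nontrivial component, it also has a trivial one. The nontrivial component is then $V$, and Lemma 2(3) gives $S=3$. This is P6.
* If $W$ has at least two nontrivial components, Lemma 2(1) applies and excludes trivial components. For $S=3$, $W$ is a multiple of $\Delta$, which is P5 with $\eta=1$. For $S=4$, no third component can accompany $\Delta_+\oplus\Delta_-$, which contradicts $\dim W\ge5$.

*Clifford shape.* Write $\mathbb C^d=(V\otimes M)\oplus M_0$, with $M_0$ trivial. By Schur's lemma, the invariant form is the orthogonal sum of a nondegenerate form on $M_0$ and the tensor product of the scalar product with a nondegenerate symmetric form on $M$. Orthonormal bases of $M$ and $M_0$ give P7.

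**Step 3: the action of rotations for $S=2$.** By (F4), the generator of rotations acts on $\mathcal X$ as $i$ times $X\mapsto aX-Xb$, $X\mapsto aX+Xa^T$, or $x\mapsto(\kappa+c)x$, according to the shape. It is diagonalizable, so the nilpotent parts of $a,b,\kappa$ vanish. All weights must lie in $\{0,\pm1\}$.

*Rectangular shape.* The eigenvalues $a_j$ differ from one another by integers, and so do the $b_k$. The lengths of the intervals they span add up to at most 2. If one length is zero, a common shift and possibly an exchange of the blocks give $b=0$. Otherwise both lengths are 1 and the two sets of eigenvalues coincide, so a shift makes them $\{\pm\frac12\}$.

*Symmetric shape.* We have $2a_j\in\{0,\pm1\}$ and $a_j+a_k\in\mathbb Z$. Since the action is nontrivial, all $a_j=\pm\frac12$.

*Antisymmetric shape*, of size $n\ge5$. The sums $a_j+a_k$ with $j\ne k$ are integers. Hence the $a_j$ are all integers or all half-odd integers. Order them decreasingly. The conditions become $a_1+a_2\le1$ and $a_{n-1}+a_n\ge-1$, which imply $a_2\le\frac12$ and $a_{n-1}\ge-\frac12$.

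* In the integer case, $a_2=\dots=a_{n-1}=0$, $a_1\in\{0,1\}$ and $a_n\in\{0,-1\}$.
* In the other case, all $a_j=\pm\frac12$ unless $a_1=\frac32$ or $a_n=-\frac32$. The first of these forces all the others to be $-\frac12$, and the second forces them to be $\frac12$.

*Clifford shape.* The weights form a subset of $\{0,\pm1\}$ that is symmetric about $c$. This gives the three possibilities of Section 2.6.

We have obtained precisely P8. Case (a) is now settled for every $S$.

**Step 4: foldings.** In case (b), let $(\varphi_+,\varphi_-)$ be the isomorphism from $\mathcal P$ to $(\mathcal X,\tilde{\mathcal X})$. Then $t\mapsto(\varphi_+t,\varphi_-t)$ identifies $T$ with the graph of $\theta=\varphi_-\varphi_+^{-1}$, and $\theta$ commutes with rotations. Closure of the graph means

$$\theta\big(X\,\theta(Y)\,X\big)=\theta(X)\,Y\,\theta(X).\tag{13}$$

Thus $(\theta,\theta^{-1})$ is an isomorphism onto the opposite pair. Transposition is another such isomorphism in the rectangular shape, and the identity is one in the other shapes. So (F4) leaves four possibilities, which we substitute in (13).

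* For $\theta X=BX^TB'$, the condition is $B'^TYB^T=B'YB$ for all $Y$. This means that $B,B'$ are both symmetric or both antisymmetric.
* For $\theta X=BXB'$, it is $BYB'=B'YB$ for all $Y$. This means that $B'$ is proportional to $B$, and we rescale to get $B'=B$.
* For $\theta X=B^TXB$, it is $B^TYB=BYB^T$ for all $Y$ of the given symmetry. This means $B^{-1}B^T=\pm I$.
* For a similitude $B$ with multiplier $\mu$, formula (10) gives
$$2\big((x,By)-(Bx,y)\big)Bx=(x,x)(B^2-\mu)y$$
for all $x,y$. The vectors $Bx$ with $(x,x)\ne0$ are not all parallel. So this means $B^2=\mu I$ and $B^T=B$.

These are the foldings of Section 2.7.

Conversely, every parameterization in the table, and every folding of one, is Jordan-closed. By (F2) it falls under case (a) or case (b), and so it is irreducible. ∎

**Remark 5.** Lemma 2 also explains the restriction to odd products in [5]. Suppose that $S\ge4$ and that $U_1U_2$ is covariant. The associative algebra $T$, modulo its radical, is a sum of algebras $W\otimes W^*$. By Lemma 2(1), and since $\Delta_\pm$ are self-dual, every $W$ is trivial. Hence all the vectors lie in the radical and parameterize only nilpotent matrices.

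## 4. Concluding remarks

The four-dimensional P4 produces forces that no reduction of P1 or P2 can produce. Insert it in (1), with real vectors $\vec{\tilde r}^{\,kj}=\vec r^{\,jk}$ and real symmetric $\alpha,\beta$. Then $U$ is Hermitian, and (6) gives

$$\ddot{\vec r}^{\,jk}=-\sum_\mu\alpha_{j\mu}\vec r^{\,\mu k}-\sum_\nu\vec r^{\,j\nu}\beta_{\nu k}-\sum_{\mu,\nu}[\vec r^{\,j\nu},\vec r^{\,\mu\nu},\vec r^{\,\mu k}]_-.\tag{14}$$

This system is solvable in the sense of [4,6], being a reduction of (1). The quartic part of its potential is the positive definite form $\frac18\operatorname{tr}\big[(XX^\dagger)^2\big]$, of the kind associated with symmetric spaces in [20].

For $p=q=2$, write $\vec r_1,\dots,\vec r_4$ for $\vec r^{\,11},\vec r^{\,12},\vec r^{\,21},\vec r^{\,22}$. The quartic part is then

$$\begin{aligned}
&\tfrac14\Big(\sum_jr_j^2\Big)^2-\tfrac12\big(r_1^2r_4^2+r_2^2r_3^2\big)+(\vec r_1\cdot\vec r_2)(\vec r_3\cdot\vec r_4)+(\vec r_1\cdot\vec r_3)(\vec r_2\cdot\vec r_4)\\
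&\qquad-(\vec r_1\cdot\vec r_4)(\vec r_2\cdot\vec r_3)-\det(\vec r_1,\vec r_2,\vec r_3,\vec r_4).
\end{aligned}\tag{15}$$

It is invariant under rotations but not under reflections. Theorem 2 shows that for $S\ge5$ the only irreducible cubic forces available from Jordan-closed parameterizations are those of (3) and (10) and their foldings.

The classification concerns linear parameterizations over $\mathbb C$. We have not enumerated their real forms or the reducible Jordan-closed parameterizations, and we have not treated subspaces closed only under $U\mapsto U^3$.
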